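\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\LCE}{\mathsf{LCE}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\cv}{\mathsf{cv}}

\title{Simple Local Sampling for Text Indexing in Small Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birenzwige, Golan and Porat gave Las-Vegas algorithms that, for a read-only text of length $n$, build the Sparse Suffix Tree (SST) of $b$ suffixes in $\O(n)$ time and $\O(b)$ words, and a Longest Common Extension (LCE) data structure with $\O(\tau)$ query time in $\O(n)$ time and $\O(n/\tau)$ words. We give a short proof of these theorems, including their high-probability bounds. It replaces sliding-window minima by a covering process that needs only a pairwise independent rolling hash.

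We also give a short proof of their deterministic theorems. It lowers their deterministic query time from $\O(\tau\sqrt{\log^* n})$ to $\O(\tau)$.
\end{abstract}

\section{Introduction}

We study two indexing problems for a text $S$ of length $n$ that is stored in read-only memory. In the \emph{Sparse Suffix Tree} problem~\cite{KU96} we are given a set $B$ of positions and must build the compact trie of the suffixes starting there, using $\O(|B|)$ words. In the \emph{Longest Common Extension} problem we are given a parameter $\tau$ and $\O(n/\tau)$ words, and must support queries $\LCE(i,j)$, which ask for the length of the longest common prefix of the suffixes at $i$ and $j$.

Gawrychowski and Kociumaka~\cite{GK17} solved both problems in linear time by Monte Carlo algorithms. Birenzwige, Golan and Porat~\cite{BGP20} obtained linear-time Las-Vegas algorithms and almost linear deterministic ones, by selecting $\O(n/\tau)$ positions in a locally consistent way. Kempa and Kociumaka~\cite{KK19} gave a cleaner form of such selections, called synchronizing sets, but their constructions and the later ones~\cite{KRRW24,EK26} do not address this space bound. Kosolobov and Sivukhin~\cite{KS24} achieved deterministic $\O(n\log_b n)$ time and $\O(n/b)$ query time with $b=\Omega(\log^2 n)$ words, by a considerably more involved algorithm. Ayad et al.~\cite{ALPV26} gave a simple SST algorithm, which is Monte Carlo and takes $\O(n\log|B|)$ time in the worst case.

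\subsection{Our Contribution}

We give simpler proofs of all four theorems of~\cite{BGP20}, using none of the lemmas proved there. ``With high probability'' means with probability $1-n^{-c}$ for any prescribed constant $c$, and $\log x$ means $\max\{1,\log_2x\}$. Space bounds hold in the worst case and include the construction.

\paragraph{LCE data structures.}
\begin{theorem}[Las-Vegas Algorithm]\label{thm:lvLCE}
For every $1\le\tau\le n$, a data structure that answers LCE queries in $\O(\tau)$ time can be built in $\O(n/\tau)$ words and expected $\O(n)$ time. Its answers are always correct. For $\tau=\O(n/\log^2n)$, it can be built in $\O(n)$ time with high probability.
\end{theorem}

\begin{theorem}[Deterministic Algorithm]\label{thm:detLCE}
For $\tau=\O(n/\log n)$, a data structure that answers LCE queries in $\O(\tau)$ time can be built deterministically in $\O(n/\tau)$ words and $\O(n\log\tau)$ time.
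\end{theorem}

\paragraph{Sparse Suffix Tree construction.}
\begin{theorem}\label{thm:lvSST}
The SST of any nonempty set $B$ can be built by a Las-Vegas algorithm in $\O(|B|)$ words and expected $\O(n)$ time. For $|B|=\Omega(\log^2n)$, it can be built in $\O(n)$ time with high probability.
\end{theorem}

\begin{theorem}\label{thm:detSST}
For $|B|=\Omega(\log n)$, the SST of $B$ can be built deterministically in $\O(|B|)$ words and $\O(n\log\frac n{|B|})$ time.
\end{theorem}

These are Theorems 1.1, 1.3, 1.4 and 1.5 of~\cite{BGP20}, except that the query time in Theorem~\ref{thm:detLCE} is $\O(\tau\sqrt{\log^*n})$ there. We do not recover the faster deterministic construction time of~\cite{KS24}.

\subsection{Algorithmic Overview}

\paragraph{Using a sample.}
As in~\cite{BGP20}, both problems reduce to selecting a small, locally consistent sample of positions. As in~\cite{KK19}, membership in our sample depends only on the letters to the right of a position, and periodic regions are set aside once, at the start. Our reduction is a streamlined form of those in~\cite{BGP20,KK19,KS24}, from which we also take the encoding of long periodic stretches by one number.

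\paragraph{The randomized method.}
In~\cite{BGP20}, one min-wise hash function must serve the whole text. A few bad regions can then cost a great deal. Ruling this out with high probability takes two separate algorithms, one of which runs $\Theta(\log n)$ sliding-window minima in parallel with truncated queues.

We ask a hash function to serve only a constant fraction of the text, and then repeat on what is left. A round costs every remaining block $\O(\tau)$ time and at most two sample positions, \emph{whatever the hash function does}. So pairwise independence suffices, no minima are computed, and the total cost is a geometric series. High probability follows for the whole range of $\tau$ from testing each function on a few random blocks.

This covering process is the main new step. Its rule for adding a position adapts the window-endpoint rule of~\cite{KK19}. Isolation by pairwise independence is classical~\cite{Luby86,VV86}, and testing on random blocks appears in~\cite{BGP20} for small $\tau$.

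\paragraph{The deterministic method.}
We repeatedly thin out the non-periodic positions. The ingredients are deterministic coin tossing~\cite{CV86}, the random cuts of recompression~\cite{Jez16,KRRW24}, and the pipelining of~\cite{BGP20}. Using coin tossing at small scales and cuts at the last few scales is the idea of~\cite{KS24}. We simplify it in two ways. First, a position keeps the same long label at all scales, so neighbours always differ and the thinning rules have no periodic cases. Second, the last few scales admit so few choices that we can try them all. No lookup tables, difference covers or compressed intermediate strings are needed.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:lce} turns a sample into an LCE data structure. Sections~\ref{sec:rand} and~\ref{sec:det} select the sample. Section~\ref{sec:sst} builds the SST, and Section~\ref{sec:whp} proves the high-probability bounds. The Las-Vegas theorems do not use Section~\ref{sec:det}.

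\section{Preliminaries}\label{sec:prelim}

We work in the word RAM with $\Theta(\log n)$-bit words, and assume that $n$ exceeds a suitable constant. The text $S[0..n)$ has letters in $\{1,\dots,n^{\O(1)}\}$, and $\tau\in[1..n]$ is an integer. We \emph{pad} the text implicitly by $S[n+k]=-k$ for $k\ge0$. This changes neither the order of the suffixes nor $\LCE(i,j)$ for $i\ne j$. Each padding letter occurs once, so \emph{equal fragments at different positions contain no padding}.

We write $\lcp(X,Y)$ for the length of the longest common prefix of $X$ and $Y$. An integer $\rho\ge1$ is a period of $X$ if $X[k]=X[k+\rho]$ whenever both are defined, and $\per(X)$ is the shortest period.

\paragraph{Standard tools.}
We use the following results.
\begin{itemize}
\item A string of length at least $\rho+\rho'$ with periods $\rho$ and $\rho'$ has period $\gcd(\rho,\rho')$~\cite{FW65}.
\item $\per(X)$ can be computed in $\O(|X|)$ time and $\O(1)$ extra words~\cite{Cro92}.
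\item For a string of length $m$ over $[0..m)$, the suffix array and a structure for constant-time LCE queries can be built in $\O(m)$ time and space~\cite{KSB06,Kasai01,BF00}.
\item Given $m$ sorted suffixes and the $\lcp$ of each adjacent pair, their compact trie can be built in $\O(m)$ time and space~\cite{Kasai01}.
\item The first bit at which two machine words differ can be found in constant time~\cite{FrW93}.
\end{itemize}

\begin{lemma}[{cf.~\cite{GK17}}]\label{lem:sort}
Given random access to $m=\O(n/\tau)$ strings of length $\O(\tau)$ whose letters are $\O(\log n)$-bit integers, we can sort them, and rank them with equal ranks for equal strings, in $\O(n)$ time and $\O(n/\tau)$ words.
\end{lemma}
\begin{proof}
If $\tau\le\sqrt n$, use radix sort in base $\lceil\sqrt n\rceil$. It makes $\O(\tau)$ passes of $\O(n/\tau)$ time each. Otherwise, insert the strings into a compact trie with sorted child lists. An insertion reads $\O(\tau)$ letters and inspects $\O(m)$ edges, and $m\tau+m^2=\O(n)$. Finally, compare adjacent strings to assign the ranks.
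\end{proof}

\paragraph{Periodic positions.}
The \emph{label} of position $x$ is $w_x=S[x..x+3\tau)$. We call $x$ \emph{periodic} if $\per(w_x)\le\tau$. Every letter of such a label occurs at least twice, so no position $x\ge n$ is periodic. If $w_x=w_y$ and $x<y$, then $w_x$ has period $y-x$. Hence
\begin{equation}\label{eq:distinct}
x\text{ is not periodic and }x<y\le x+\tau\quad\Longrightarrow\quad w_x\ne w_y .
\end{equation}
We split $[0..n]$ into $\O(n/\tau)$ \emph{blocks} $[a..a+\tau)$, of which the last may be shorter.

\begin{lemma}\label{lem:per}
\begin{enumerate}
\item[(a)] If $X$ has a period at most $d$, and a fragment of $X$ of length at least $2d$ has period $\rho\le d$, then $X$ has period $\rho$.
\item[(b)] If $x,x+1,\dots,y$ are all periodic, then $S[x..y+3\tau)$ has period $\per(w_x)$.
\item[(c)] The periodic positions of a block form an interval. These intervals can be found in $\O(n)$ total time and $\O(n/\tau)$ words.
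\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\pi\le d$ be a period of $X$. The fragment has period $\gcd(\pi,\rho)$ and contains $\pi$ consecutive letters of $X$. So $X$ has period $\gcd(\pi,\rho)$, and hence $\rho$.

(b) Consecutive labels overlap in at least $2\tau$ letters, so by (a) each inherits the period from the previous one.

(c) Every label in the block $[a..a+\tau)$ contains $Z=S[a+\tau..a+3\tau)$. If $\per(Z)>\tau$, the block has no periodic position. Otherwise, extend $Z$ in both directions within $S[a..a+4\tau)$ as long as the period $\per(Z)$ continues. By (a), a position of the block is periodic exactly when its label lies in this extension. This takes $\O(\tau)$ time.
\end{proof}

\section{LCE with a Local Sample}\label{sec:lce}

Throughout the paper, $\delta=20\tau$.

\begin{definition}\label{def:sample}
A set $X\subseteq[0..n]$ is \emph{$\lambda$-local} if, for all $x,y\in[0..n]$ with $S[x..x+\lambda)=S[y..y+\lambda)$, we have $x\in X\Leftrightarrow y\in X$. A \emph{sample} is a set $Q\subseteq[0..n]$ of $\O(n/\tau)$ non-periodic positions with two properties.
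\begin{enumerate}
\item \textbf{Locality.} $Q$ is $\delta$-local.
\item \textbf{Density.} $Q$ meets every interval of $\delta$ positions in $[0..n]$ that contains no periodic position.
\end{enumerate}
\end{definition}

Given a sample $Q$, let $E$ be the set of periodic positions $x$ for which $x+1$ is not periodic, and let $P=Q\cup E\cup\{n\}$. The set $E$ is $\delta$-local, and by Lemma~\ref{lem:per}(c) it has at most one element per block. The set $\{n\}$ is $\delta$-local because of the padding. So $P$ is $\delta$-local and has size $\O(n/\tau)$.

We store $P=\{p_0<\dots<p_m=n\}$ in a sorted array, with one pointer into it per block. Then $\nxt(i)=\min\{p\in P: p>i\}$ can be found in $\O(\tau)$ time for any $i<n$.

\paragraph{Heads.}
For $i<n$ let $g_i=\nxt(i)-i$. The \emph{head} of $i$ is
\[H_i=S[i..\nxt(i)+\delta).\]
It is \emph{long} if $g_i>\delta$, and \emph{short} otherwise. For a long head, put $\rho_i=\per(w_{i+\delta})$ and $e_i=\nxt(i)+3\tau$.

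\begin{lemma}\label{lem:heads}
\begin{enumerate}
\item[(a)] No head is a proper prefix of another. Thus, if $H_i\ne H_j$, the suffixes at $i$ and $j$ have the same order and the same $\lcp$ as their heads.
\item[(b)] If $H_i$ is long, then $\rho_i\le\tau$, the fragment $S[i+\delta..e_i)$ has period $\rho_i$, and $S[e_i]\ne S[e_i-\rho_i]$.
\item[(c)] If long heads $H_i,H_j$ agree on their first $2\delta$ letters, then $\rho_i=\rho_j$ and they agree on their first $\min\{g_i,g_j\}+3\tau$ letters.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $H_i$ occurs at $j\ne i$, locality gives $i+k\in P\Leftrightarrow j+k\in P$ for $1\le k\le g_i$. So $g_j=g_i$ and $H_j=H_i$.

(b) None of $i+1,\dots,i+\delta$ is in $P$, so by density one of them is periodic. A periodic position outside $E$ is followed by a periodic position. Hence all of $[i+\delta..\nxt(i)]$ is periodic, and Lemma~\ref{lem:per}(b) gives the period. Since $Q\cup\{n\}$ has no periodic position, $\nxt(i)\in E$. So $w_{\nxt(i)+1}$ does not have period $\rho_i$, and the violation must be at its last letter, $S[e_i]$.

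(c) Here $w_{i+\delta}=w_{j+\delta}$, so the claim follows from (b).
\end{proof}

\begin{lemma}\label{lem:keys}
In $\O(\tau)$ time we can compute $\lcp(H_i,H_j)$ and decide whether $H_i=H_j$. Any $\O(n/\tau)$ heads can be sorted and ranked in $\O(n)$ time and $\O(n/\tau)$ words.
\end{lemma}
\begin{proof}
Compare the heads letter by letter. If one is short, this ends within $2\delta$ letters. If both are long and $2\delta$ letters agree, jump to offset $\min\{g_i,g_j\}$, as Lemma~\ref{lem:heads}(c) allows. Only $\delta$ letters of the shorter head remain.

To sort, we replace heads by keys of length $\O(\tau)$. A short head is its own key. The key of a long head is the concatenation
\[
S[i..i+2\delta)\cdot\nu_i\cdot S[\nxt(i)..\nxt(i)+\delta),\qquad
\nu_i=\begin{cases}g_i&\text{if }S[e_i]<S[e_i-\rho_i],\\ 2n+1-g_i&\text{otherwise.}\end{cases}
\]
It is computed in $\O(\tau)$ time and represented in $\O(1)$ words. By Lemma~\ref{lem:sort}, it suffices to show that keys compare as heads do. By Lemma~\ref{lem:heads}(a), this is clear except for two long heads that share their first $2\delta$ letters. Assume $g_i\le g_j$ for such a pair.

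If $g_i<g_j$, the first mismatch is at offset $g_i+3\tau$, where $H_i$ breaks the period and $H_j$ continues it. So $H_i<H_j$ exactly when $S[e_i]<S[e_i-\rho_i]$. In that case $\nu_i$ is smaller than both possible values of $\nu_j$, and otherwise it is larger than both.

If $g_i=g_j$, the heads break the period at the same offset. If they break it in opposite directions, $\nu_i$ and $\nu_j$ order them correctly. Otherwise $\nu_i=\nu_j$, and the last parts of the keys contain the remaining letters of the heads.
\end{proof}

\paragraph{The data structure.}
Let $R[0..m)$ be the string in which $R[r]$ is the rank of $H_{p_r}$ among the heads of $p_0,\dots,p_{m-1}$. We build its suffix array and its constant-time LCE structure. The last letter of $R$ is unique, because that head contains padding.

Let $r\ne s$ and $k=\lcp(R[r..m),R[s..m))$. Then $r+k,s+k<m$. Equal heads have equal gaps, so $S[p_r..p_{r+k})=S[p_s..p_{s+k})$, and the heads at $p_{r+k}$ and $p_{s+k}$ differ. Therefore
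\begin{equation}\label{eq:lce}
\LCE(p_r,p_s)=p_{r+k}-p_r+\lcp(H_{p_{r+k}},H_{p_{s+k}}),
\end{equation}
and \emph{the suffixes at $p_0,\dots,p_{m-1}$ are ordered as the corresponding suffixes of $R$}.

\paragraph{Query processing.}
If $i=j$, return $n-i$. If $H_i\ne H_j$, return $\lcp(H_i,H_j)$. Otherwise the two heads contain no padding, so $\nxt(i),\nxt(j)<n$. Return $g_i+\LCE(\nxt(i),\nxt(j))$, using~\eqref{eq:lce}. We have proved the following.

\begin{lemma}\label{lem:lce}
Given a sample, a data structure with $\O(\tau)$-time LCE queries can be built deterministically in $\O(n)$ time and $\O(n/\tau)$ words.
\end{lemma}

\section{Randomized Selection}\label{sec:rand}

\paragraph{Isolated marks.}
Let $q=n^{\O(1)}$ be a prime that exceeds both $100\tau^2$ and the difference between any two letters we read.\footnote{As usual for fingerprints, we take $q$ as given. Alternatively, every trial below can choose its own modulus by applying the Miller--Rabin test to $\O(\log n)$ random candidates. This takes polylogarithmic time and $\O(1)$ words, and yields a prime with probability at least $1/2$. Only Lemma~\ref{lem:hit} uses primality, so the success probability of a trial at most halves.}
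Draw $z,\alpha,\beta$ independently and uniformly from $[0..q)$. For a label $w$, define its Karp--Rabin fingerprint~\cite{KR87} and its hash by
\[
\phi(w)=\sum_{k=0}^{3\tau-1}w[k]\,z^{3\tau-1-k}\bmod q,\qquad h(w)=(\alpha\phi(w)+\beta)\bmod q .
\]
A position $p$ is \emph{marked} if $h(w_p)<\lfloor q/(2\tau)\rfloor$. Let $C$ be the set of marked positions $p$ such that none of $p+1,\dots,p+\tau-1$ is marked. For every $h$, distinct elements of $C$ are at least $\tau$ apart. By rolling the fingerprint, we find the elements of $C$ in any interval of length $\O(\tau)$ in $\O(\tau)$ time and $\O(1)$ words.

\begin{lemma}\label{lem:hit}
An interval of $\tau$ non-periodic positions meets $C$ with probability at least $1/5$.
\end{lemma}
\begin{proof}
Each position is marked with the same probability $\mu\in[0.49/\tau,\,0.5/\tau]$. Let $p$ be in the interval and $p<p'<p+\tau$. By~\eqref{eq:distinct} we have $w_p\ne w_{p'}$, so their fingerprints collide with probability at most $3\tau/q\le0.03/\tau$. For any $z$ without this collision, the two hashes are independent and uniform. So $p$ and $p'$ are both marked with probability at most $\mu(\mu+0.03/\tau)\le0.53\mu/\tau$. A union bound over $p'$ gives
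\[\Pr[p\in C]\ge0.47\mu>\frac1{5\tau}.\]
The $\tau$ events $p\in C$ are disjoint.
\end{proof}

\paragraph{The covering process.}
We maintain the output $Q$, initially empty, and a set $U$ of \emph{uncovered} positions. Initially, $U$ consists of the $x\in[0..n]$ for which $[x..x+2\tau]$ has no periodic position. A \emph{round} with hash function $h$ does the following for every $x\in U$.
\begin{enumerate}
\item If $x\in C$ or $x+2\tau\in C$, add $x$ to $Q$.
\item If $C$ meets $[x..x+2\tau]$, remove $x$ from $U$.
\end{enumerate}

\begin{lemma}\label{lem:cover}
After any sequence of rounds that empties $U$, the set $Q$ consists of non-periodic positions and satisfies locality and density.
\end{lemma}
\begin{proof}
Only elements of $U$ are added to $Q$, and they are non-periodic. Initially $U$ and $Q$ are $6\tau$-local. What a round does to $x\in U$ depends only on $S[x..x+6\tau)$, so both sets remain $6\tau$-local.

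For density, let $[y..y+4\tau]\subseteq[0..n]$ have no periodic position. Then $I=[y..y+2\tau]$ initially lies in $U$. In the first round that removes an element of $I$, the set $C$ has an element $p\in[y..y+4\tau]$. Either $p$ or $p-2\tau$ lies in $I$, and this round adds it to $Q$.
\end{proof}

\paragraph{The cost of a round.}
Positions are excluded from $U$, both initially and later, in intervals of the form $[p-2\tau..p]$. These are longer than a block, so the uncovered part of each block is always an interval, which we store in $\O(1)$ words. A block is \emph{pending} if this interval is nonempty. We keep the pending blocks in an array.

To process a pending block $[a..a+\tau)$, a round needs only $C\cap[a..a+3\tau)$. So it spends $\O(\tau)$ time on the block. Since elements of $C$ are at least $\tau$ apart, it adds at most two positions of the block to $Q$.

\paragraph{Choosing the rounds.}
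We say that $h$ \emph{hits} the block $[a..a+\tau)$ if $C$ meets $[a+\tau..a+2\tau)$. This interval lies in $[x..x+2\tau]$ for every $x$ in the block, which has two consequences. First, a round removes from $U$ every block that it hits. Second, if the block is pending, the interval has no periodic position, so Lemma~\ref{lem:hit} applies.

Let $f(h)$ be the fraction of the pending blocks that $h$ hits. Then $\mathbb E[f(h)]\ge1/5$ and $f(h)\le1$, so
\begin{equation}\label{eq:good}
\Pr[f(h)\ge1/10]\ge1/9 .
\end{equation}
While $U\ne\emptyset$, the algorithm performs a \emph{trial}: it draws a fresh $h$, computes $f(h)$, and executes a round with $h$ if $f(h)\ge1/20$.

\begin{lemma}\label{lem:rand}
The algorithm computes a sample in $\O(n/\tau)$ words and expected $\O(n)$ time.
\end{lemma}
\begin{proof}
Let $m_r$ be the number of pending blocks before the $r$th executed round. Then $m_{r+1}\le\frac{19}{20}m_r$. So there are $\O(\log n)$ rounds, and $|Q|\le2\sum_r m_r=\O(n/\tau)$. By Lemma~\ref{lem:cover}, $Q$ is a sample. By~\eqref{eq:good}, the $r$th round needs $\O(1)$ trials in expectation. Each costs $\O(m_r\tau)$ time, and $\sum_r m_r\tau=\O(n)$.
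\end{proof}

With Lemma~\ref{lem:lce}, this proves the expected-time part of Theorem~\ref{thm:lvLCE}.

\section{Deterministic Selection}\label{sec:det}

\paragraph{Colors.}
For distinct bit strings $X,Y$ of equal length, let $\cv(X,Y)=2t+X[t]$, where $t$ is the first index at which they differ~\cite{CV86}. If $X\ne Y$ and $Y\ne Z$, then $\cv(X,Y)\ne\cv(Y,Z)$, since equality would give the same $t$ and $X[t]=Y[t]$. Thus, applying $\cv$ to all adjacent pairs of a sequence shortens it by one and keeps adjacent terms distinct. It turns $\ell$-bit strings into numbers below $2\ell$, which we again write as bit strings of a fixed length.

Let $M=\{x_1<x_2<\cdots\}\subseteq[0..n]$ be a set of non-periodic positions, and let $d\le\tau$. Call $x_j$ \emph{crowded} if $x_{j+7}$ exists and $x_{j+7}\le x_j+d$. In that case, by~\eqref{eq:distinct}, adjacent terms of $w_{x_j},\dots,w_{x_{j+7}}$ are distinct. View these labels as strings of $\O(\tau\log n)$ bits and apply $\cv$ five times. This leaves three \emph{colors} $c_j,c_{j+1},c_{j+2}$, where $c_j\ne c_{j+1}$ and $c_{j+1}\ne c_{j+2}$. The color $c_j$ depends only on $w_{x_j},\dots,w_{x_{j+5}}$. It lies in $[0..L)$ for some $L=\O(\log\log\log\log n)$.

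\paragraph{Thinning.}
A \emph{step at scale $d$} turns $M$ into a subset $M'$, by applying one of the following rules to all crowded positions simultaneously.
\begin{itemize}
\item The \emph{valley rule} deletes a crowded $x_j$ unless $c_j>c_{j+1}<c_{j+2}$.
\item The \emph{cut rule} for a set $A\subseteq[0..L)$ deletes a crowded $x_j$ if $c_j\in A$ and $c_{j+1}\notin A$.
\end{itemize}

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[(a)] If $M$ is $\lambda$-local with $\lambda\ge3\tau$, then $M'$ is $(\lambda+d)$-local.
\item[(b)] For each $x\in M$, the set $M'$ meets $[x..x+2Ld]$ under the valley rule, and $[x..x+d]$ under any cut rule.
\item[(c)] Under the valley rule, and under the cut rule that deletes the most, $|M'|\le\frac34|M|+\O(n/d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The fate of $x$ depends only on $M\cap[x..x+d]$ and on the labels of these positions.

(b) A deleted position has its successor within distance $d$. A cut rule never deletes two consecutive elements. If the valley rule deletes $r$ consecutive elements, we get $r+2$ consecutive colors with no interior local minimum. They first increase and then decrease, so $r<2L$.

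(c) Any interval of length $d$ holds at most seven non-crowded elements, so their total number is $u=\O(n/d)$. If a crowded $x_j$ survives the valley rule, then $c_{j+1}<c_{j+2}$, so $x_{j+1}$ is non-crowded or deleted. Hence $|M'|\le2u+(|M|-|M'|)$, that is, $|M'|\le|M|/2+u$. For a uniformly random $A$, the cut rule deletes each crowded position with probability $1/4$. So some $A$ deletes at least $(|M|-u)/4$ positions.
\end{proof}

\begin{lemma}\label{lem:stream}
A step can read $M$ and output $M'$, both from left to right, in $\O(n+d|M|)$ time and $\O(1)$ words.
\end{lemma}
\begin{proof}
Keep the last eight positions read. For consecutive positions $x<x'$ with $g=x'-x\le d$, we need $\cv(w_x,w_{x'})$. Everything else takes constant time per position. So it suffices to find the least $y\ge x'$ with $S[y]\ne S[y-g]$.

We maintain a value $e$, initially $0$, such that $S[x..e)$ is empty or has a period at most $d$. This remains true as $x$ advances. First test $y=x',\dots,x'+2d-1$ directly. If there is no mismatch, then $S[x..x'+2d)$ has period $g$. If moreover $e>x'+2d$, then $S[x..e)$ has period $g$ by Lemma~\ref{lem:per}(a). So we may resume testing at $y=\max\{x'+2d,e\}$. On finding the mismatch, we set $e=y$. Each successful test after resuming advances $e$, so there are at most $n$ such tests in total.
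\end{proof}

\paragraph{The hierarchy.}
Let $M_0$ be the set of non-periodic positions in $[0..n]$. Let $d_k=2^{\lfloor k/3\rfloor}$, and let $K=\O(\log\tau)$ be the first index with $d_K>\tau$. For $k<K$, obtain $M_{k+1}$ from $M_k$ by a step at scale $d_k$. We allow the valley rule only when $d_k\le\tau/L$.

The scales sum to less than $6\tau$, and those that allow the valley rule sum to less than $6\tau/L$. Thus, by Lemma~\ref{lem:step}(a,b), \emph{every} choice of rules makes $M_K$ a $9\tau$-local set that meets $[x..x+18\tau]$ for each $x\in M_0$. Locality and density therefore hold, and only the size depends on the choice.

As long as we use the rules of Lemma~\ref{lem:step}(c), we have $|M_{k+3}|\le\frac{27}{64}|M_k|+\O(n/d_k)$. Since $d_{k+3}=2d_k$ and $\frac{27}{64}<\frac12$, induction gives
\begin{equation}\label{eq:size}
|M_k|=\O(n/d_k).
\end{equation}
Each such step then takes $\O(n)$ time by Lemma~\ref{lem:stream}. If all steps are of this kind, $M_K$ is a sample.

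\begin{lemma}\label{lem:det}
A sample can be computed deterministically in $\O(n\log\tau)$ time and $\O(n/\tau+\log n)$ words.
\end{lemma}
\begin{proof}
Suppose $\tau\le\log n$. Then $M_k$ fits in a bit vector of $\O(n/\tau)$ words. At each scale, make one pass to count the crowded positions $x_j$ for each value of $(c_j,c_{j+1})$. Using these $L^2$ counters, find the best of the $2^L$ cut rules, and apply it in a second pass. Each step takes $\O(n)$ time.

Suppose $\tau>\log n$. Use the valley rule whenever it is allowed. Run these steps as a pipeline, in which each step passes its output directly to the next. The first step reads $M_0$ off the intervals of Lemma~\ref{lem:per}(c). The pipeline takes $\O(n\log\tau)$ time and $\O(\log\tau)$ further words, and by~\eqref{eq:size} it outputs $\O(nL/\tau)$ positions.

Only $s=\O(\log L)$ steps remain, so there are $F=2^{Ls}$ ways to choose their cut rules. Since $Ls=o(\log\log\log n)$, we have $FsL=\O(\log\log n)$. Feed the output of the pipeline to all $F$ continuations at once, and count the positions that each of them produces. Every one of their steps costs $\O(nL)$ time by Lemma~\ref{lem:stream}. Together they take $\O(nFsL)=\O(n\log\tau)$ time and $\O(Fs)=\O(\log n)$ words.

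By~\eqref{eq:size}, the smallest count is $\O(n/\tau)$. Run the pipeline again with that continuation alone, and store its output.
\end{proof}

With Lemma~\ref{lem:lce}, this proves Theorem~\ref{thm:detLCE}.

\section{Building the Sparse Suffix Tree}\label{sec:sst}

\begin{lemma}\label{lem:sst}
Given a sample for $\tau=\lceil n/|B|\rceil$, the SST of $B$ can be built deterministically in $\O(n)$ time and $\O(|B|)$ words.
\end{lemma}
\begin{proof}
Build the data structure of Section~\ref{sec:lce}, and rank the heads of the positions in $B$ by Lemma~\ref{lem:keys}. Give each $i\in B$ a pair of numbers. The first is the rank of $H_i$. The second is the rank of the suffix at $\nxt(i)$ among the suffixes at $P$. It is read from the suffix array of $R$, and the suffix at $n$ is ranked first.

If two heads differ, they determine the order of the suffixes, by Lemma~\ref{lem:heads}(a). If they are equal, the suffixes agree up to their next positions in $P$, and the second numbers determine the order. So sorting the pairs by Lemma~\ref{lem:sort} sorts the suffixes. The $\lcp$ values of adjacent suffixes take $|B|-1$ queries, which cost $\O(|B|\tau)=\O(n)$ time. The tree is built from these in $\O(|B|)$ time.
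\end{proof}

Together with Lemmas~\ref{lem:rand} and~\ref{lem:det}, this proves the expected-time part of Theorem~\ref{thm:lvSST} and all of Theorem~\ref{thm:detSST}.

\section{Linear Time With High Probability}\label{sec:whp}

In Section~\ref{sec:rand}, the executed rounds always take $\O(n)$ total time. It remains to make the failed trials cheap.

We begin each trial with a \emph{test}. Pick $t=\Theta(\log n)$ pending blocks independently and uniformly, and compute the fraction $\hat f$ of them that $h$ hits. If $\hat f<3/40$, discard $h$. Otherwise continue the trial as before. The test takes $\O(\tau\log n)$ time and $\O(1)$ words, and it affects neither correctness nor the space bound.

\begin{lemma}\label{lem:whp}
With the test, the algorithm computes a sample in $\O(n+\tau\log^2n)$ time with high probability.
\end{lemma}
\begin{proof}
Consider the first $T=\Theta(\log n)$ trials, for a sufficiently large constant in $T$. By Hoeffding's inequality~\cite{Hoe63}, a test has $|\hat f-f(h)|\ge1/40$ with probability at most $2e^{-t/800}$. For a sufficiently large constant in $t$, with high probability this happens in none of these trials. In that event, every $h$ with $f(h)\ge1/10$ passes the test. Also, every $h$ that passes has $f(h)\ge1/20$, and so leads to a round.

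By~\eqref{eq:good}, each trial has $f(h)\ge1/10$ with constant probability, whatever happened before. Only $\O(\log n)$ rounds are possible. By the Chernoff bound, the algorithm therefore ends within $T$ trials with high probability. The tests cost $\O(Tt\tau)=\O(\tau\log^2n)$ time, and the trials that pass cost $\O(\sum_rm_r\tau)=\O(n)$ time.
\end{proof}

For $\tau=\O(n/\log^2n)$ this bound is $\O(n)$. Lemmas~\ref{lem:lce} and~\ref{lem:sst} now complete the proofs of Theorems~\ref{thm:lvLCE} and~\ref{thm:lvSST}.

\begin{thebibliography}{99}\small
\bibitem{ALPV26} L.~A.~K. Ayad, G.~Loukides, S.~P. Pissis, H.~Verbeek. Sparse suffix and LCP array: simple, direct, small, and fast. \emph{Algorithmica} 88:44, 2026.
\bibitem{BF00} M.~A. Bender, M.~Farach-Colton. The LCA problem revisited. \emph{LATIN}, 2000.
\bibitem{BGP20} O.~Birenzwige, S.~Golan, E.~Porat. Locally consistent parsing for text indexing in small space. \emph{SODA}, 2020. arXiv:1812.00359.
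\bibitem{CV86} R.~Cole, U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control} 70, 1986.
\bibitem{Cro92} M.~Crochemore. String-matching on ordered alphabets. \emph{Theoret. Comput. Sci.} 92, 1992.
\bibitem{EK26} J.~Ellert, T.~Kociumaka. Time-optimal construction of string synchronizing sets. \emph{STACS}, 2026. arXiv:2602.11324.
\bibitem{FW65} N.~J. Fine, H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16, 1965.
\bibitem{FrW93} M.~L. Fredman, D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{GK17} P.~Gawrychowski, T.~Kociumaka. Sparse suffix tree construction in optimal time and space. \emph{SODA}, 2017. arXiv:1608.00865.
\bibitem{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
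\bibitem{Jez16} A.~Je\.z. Recompression: a simple and powerful technique for word equations. \emph{J. ACM} 63, 2016.
\bibitem{KSB06} J.~K\"arkk\"ainen, P.~Sanders, S.~Burkhardt. Linear work suffix array construction. \emph{J. ACM} 53, 2006.
\bibitem{KU96} J.~K\"arkk\"ainen, E.~Ukkonen. Sparse suffix trees. \emph{COCOON}, 1996.
\bibitem{KR87} R.~M. Karp, M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.} 31, 1987.
\bibitem{Kasai01} T.~Kasai, G.~Lee, H.~Arimura, S.~Arikawa, K.~Park. Linear-time longest-common-prefix computation in suffix arrays and its applications. \emph{CPM}, 2001.
\bibitem{KK19} D.~Kempa, T.~Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. \emph{STOC}, 2019. arXiv:1904.04228.
\bibitem{KRRW24} T.~Kociumaka, J.~Radoszewski, W.~Rytter, T.~Wale\'n. Internal pattern matching queries in a text and applications. \emph{SIAM J. Comput.} 53, 2024.
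\bibitem{KS24} D.~Kosolobov, N.~Sivukhin. Construction of sparse suffix trees and LCE indexes in optimal time and space. \emph{CPM}, 2024. arXiv:2105.03782.
\bibitem{Luby86} M.~Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J. Comput.} 15, 1986.
\bibitem{VV86} L.~G. Valiant, V.~V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47, 1986.
\end{thebibliography}

\end{document}
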